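\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title[Entropies of the boundary driven ASEP]{R\'enyi entropies and entropy fluctuations of the boundary driven ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary state of the asymmetric simple exclusion process on $N$ sites with general boundary rates. In the whole phase diagram we compute, up to a bounded error, its R\'enyi entropies of all positive orders, including the Gibbs-Shannon entropy. We also prove a central limit theorem for the logarithm of the stationary probability. In the maximal current phase its fluctuations are Gaussian with a variance of order $\log N$. Finally, when the reservoir densities lie in $(0,1)$, we show that the probability of every configuration is within a constant factor of its value for the totally asymmetric process.
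\end{abstract}

\maketitle

\section{Introduction}

The stationary state of a lattice gas driven by two reservoirs looks locally like a product measure, yet it may carry correlations across the whole system. These correlations can be probed through the distribution of the logarithm of the stationary probability. Bernardin, Gon\c calves and Landim \cite{BGL} computed its large deviations for the totally asymmetric simple exclusion process (TASEP). Here we treat the general asymmetric simple exclusion process (ASEP), and we pass from the exponential scale to bounded errors.

The boundary driven ASEP is the following Markov process on $\Omega_N=\{0,1\}^{\{1,\dots,N\}}$. A particle jumps to the right at rate $1$ and to the left at rate $q\in[0,1)$, provided the target site is empty. At site $1$ particles are created at rate $\alpha>0$ and destroyed at rate $\gamma\ge0$. At site $N$ they are destroyed at rate $\beta>0$ and created at rate $\delta\ge0$. We write $\mu_N$ for the stationary state. There are unique $a,b\ge0$ and $c,d\in(-1,0]$ such that
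\begin{equation}\label{eq:rates}
\alpha=\frac{1-q}{(1+a)(1+c)},\quad \gamma=-ac\,\alpha,\quad
\beta=\frac{1-q}{(1+b)(1+d)},\quad \delta=-bd\,\beta .
\end{equation}
The reservoir densities are $\rho_-=1/(1+a)$ and $\rho_+=b/(1+b)$. The map $\eta\mapsto\eta^*$, where $\eta^*_k=1-\eta_{N+1-k}$, exchanges $(a,c)$ and $(b,d)$. Up to a reflection, the TASEP of \cite{BGL} is the case $q=c=d=0$, $a,b>0$. It is called competitive there if $ab>1$ and cooperative if $ab<1$.

The bulk density is $\rho_-$ in the low density phase $a>\max(b,1)$ and $\rho_+$ in the high density phase $b>\max(a,1)$. It is $1/2$ in the maximal current phase $a,b\le1$. On the coexistence line $a=b>1$, a uniformly located shock separates the densities $\rho_-$ and $\rho_+=1-\rho_-$.

Let $Y_N(\eta)=-\log\mu_N(\eta)$. The entropy function and the pressure of \cite{BL,BGL} are
\begin{equation}\label{eq:SP}
\begin{split}
S(E)&=\lim_{\ve\to0}\lim_{N\to\infty}\frac1N\log\#\{\eta:\ |Y_N(\eta)-NE|\le\ve N\},\\
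P(\theta)&=-\lim_{N\to\infty}\frac1N\log\sum_{\eta}\mu_N(\eta)^\theta .
\end{split}
\end{equation}
The finite volume counterparts of the pressure are the R\'enyi entropies
\[
H_\theta(\mu_N)=\frac1{1-\theta}\log\sum_\eta\mu_N(\eta)^\theta\quad(\theta\ne1),\qquad
H_1(\mu_N)=\sum_\eta\mu_N(\eta)Y_N(\eta).
\]
Thus $H_1$ is the Gibbs-Shannon entropy. We denote by $\mathsf s_\theta(\rho)$ the R\'enyi entropy of a single Bernoulli variable of mean $\rho$.

Bahadoran \cite{B} proved that $H_1$ is given to leading order by local equilibrium. Derrida, Lebowitz and Speer \cite{DLS} computed the next term, of order one, for the symmetric process, and they pointed to the asymmetric process as a case for further study. In \cite{BGL} the functions $S$ and $P$ are computed for the TASEP. From the shape of the rate function near its zero, it is concluded there that $Y_N$ has Gaussian fluctuations except in the maximal current phase. Wood, Blythe and Evans \cite{WBE} solved the case $\theta=2$ of the TASEP exactly and found a logarithmic correction in that phase. They conjectured that the leading term is the Bernoulli one for every order. For the TASEP with $\alpha,\beta<1$, this leading term can be read from \cite{BGL}.

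More recent work uses representations of $\mu_N$ by two interacting paths \cite{ED,DEL,BZ}. Hegde and Yang \cite{HY} compared the ASEP with the TASEP at the level of large deviations of the density profile. Schmid and Yang \cite{SY1,SY2,SY3} obtained sharp approximations of $\mu_N$ in total variation, away from the boundaries and from the shock, assuming $c=d=-q$ when $ab>1$. Such approximations do not control the probabilities of rare configurations, which determine $H_\theta$ for $\theta\neq1$.

We obtain the following results, for all $q$, $c$ and $d$.
\begin{itemize}
\item If $a,b>0$, the ratio of $\mu_N(\eta)$ to its TASEP value is bounded above and below, uniformly in $N$ and $\eta$ (Theorem \ref{th:comp}). Hence the functions $S$ and $P$ of the TASEP are those of every ASEP with the same reservoir densities.
\item For all $a,b\ge0$ and all $\theta>0$ we determine $H_\theta(\mu_N)$ up to $O(1)$ (Theorems \ref{th:LD} and \ref{th:MC}). The correction to the Bernoulli value is bounded in the low and high density phases and equals $+\log N$ on the coexistence line. For $a,b<1$ it equals $-2\kappa_\theta\log N$, where $\kappa_\theta>0$ does not depend on the rates.
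\item The variable $Y_N$ satisfies a central limit theorem in every phase (Theorems \ref{th:LD} and \ref{th:CLT}), except at $a=b=1$ where it is constant. In the maximal current phase the scale is $\sqrt{\log N}$. So the anomaly observed in \cite{BGL} is a change of scale, and the limit law is still Gaussian.
\end{itemize}
The constants of the maximal current phase are expressed through one Brownian exponent, which we can evaluate only at $\theta=1$ and $\theta=2$. We do not identify the terms of order one.

Section \ref{sec:comp} contains the comparison with the TASEP, and Section \ref{sec:res} the results on entropies and fluctuations. The theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:lt} proves the local time estimate behind the comparison, and the appendices prove the remaining auxiliary statements.

Throughout, $C$ and $\ve$ are positive constants which depend only on the rates and on $\theta$, and which may change from line to line. We write $f\asymp g$ if $\ve g\le f\le Cg$, and we set $0^0=1$.

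\section{Comparison with the TASEP}\label{sec:comp}

\subsection{Weights}

Let $(z;q)_n=\prod_{0\le j<n}(1-zq^j)$ and $v(x)=(cd;q)_x/(q;q)_x$. Let $M_0,M_1$ be the matrices indexed by $\{0,1,\dots\}$ whose non-zero entries are
\begin{align*}
M_1(x,x)&=1+dq^x, & M_1(x,x+1)&=1-q^{x+1},\\
M_0(x,x)&=1+cq^x, & M_0(x+1,x)&=1-cdq^x .
\end{align*}
For $ab<1$ and $\eta\in\Omega_N$, $N\ge0$, set
\begin{equation}\label{eq:w}
w(\eta)=(ab;q)_\infty\sum_{G_0,\dots,G_N\ge0}a^{G_0}\prod_{k=1}^NM_{\eta_k}(G_{k-1},G_k)\;b^{G_N}v(G_N).
\end{equation}
Then $\mu_N=w/Z_N$, where $Z_N=\sum_{\eta\in\Omega_N}w(\eta)$. This is the matrix ansatz of \cite{DEHP} in the representation of Enaud and Derrida \cite{ED}; see also \cite[Section 2]{HY}.

For $\eta,\xi\in\Omega_N$ we write
\[
X_k=\sum_{i=1}^k(\eta_i-\xi_i),\qquad m=\min_{0\le k\le N}X_k .
\]
The paths which contribute to \eqref{eq:w} are $G_k=j+X_k-m$, with $\xi\in\Omega_N$ and $j\ge0$. Put $r=\max(q,1/2)$ and, for $A\ge0$,
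\[
\tau_A(\eta)=\sum_{\xi}a^{-m}b^{X_N-m}\exp\Big(-A\sum_{k=0}^Nr^{X_k-m}\Big),\qquad \tau=\tau_0 .
\]
For $z>0$ let $\pi_z(\eta)=\sum_\xi z^{-X_N}$. This is the product weight with $\pi_z(0)=1+z$ and $\pi_z(1)=1+1/z$. Comparing term by term,
\begin{equation}\label{eq:taupi}
\tau\le\pi_z\qquad\text{if } a\le z\text{ and } bz\le1 .
\end{equation}
We denote subwords by $\eta_{\le k}$, $\eta_{>k}$, and so on. When $ab>1$ we set
\begin{equation}\label{eq:Pi}
\Pi_k(\eta)=\pi_a(\eta_{\le k})\,\pi_{1/b}(\eta_{>k})=\sum_\xi a^{-X_k}b^{X_N-X_k},\qquad \Pi=\sum_{k=0}^N\Pi_k .
\end{equation}

\begin{proposition}\label{prop:w}
For fixed $b,c,d,q$, the weight $w(\eta)$ extends to an entire function of $a$. Let $w'$ be the weight with $a$ replaced by $aq$. For $a>0$ and $0\le n\le N$,
\begin{equation}\label{eq:rec}
w(\eta)=\pi_a(\eta_{\le N-n})\,w(\eta_{>N-n})+(ab-1)\sum_{k=1}^{N-n}\pi_a(\eta_{<k})\,f_{\eta_k}\,w'(\eta_{>k}),
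\end{equation}
where $f_1=(1-ad)/a>0$ and $f_0=-c(1-ad)\ge0$. Moreover, for all $a,b\ge0$ there are $A$ and $N_0$ such that for $N\ge N_0$ we have $\mu_N=w/Z_N$ and
\begin{equation}\label{eq:bounds}
\ve\,\tau_A\le w\le
\begin{cases}C\tau,& ab\le1,\\ C\,\Pi,& ab>1.\end{cases}
\end{equation}
\end{proposition}

The proof is in Appendix \ref{app:w}. For $q=c=d=0$ the sum over $j$ in \eqref{eq:w} is geometric and $w=\tau$. This is the formula of Bryc and Zatitskii \cite{BZ}.

\subsection{Entropy function and pressure}

\begin{theorem}\label{th:comp}
Assume $a,b>0$, and let $\mu_N^0$ be the stationary state for the same $a,b$ and $q=c=d=0$. There is $C$ such that for all $N$ and all $\eta\in\Omega_N$,
\[
C^{-1}\mu_N^0(\eta)\le\mu_N(\eta)\le C\mu_N^0(\eta).
\]
If $ab>1$, we also have $\mu_N(\eta)\asymp\Pi(\eta)/\sum_{\eta'}\Pi(\eta')$.
\end{theorem}

Consequently the limits in \eqref{eq:SP}, taken as upper or as lower limits in $N$, are the same for $\mu_N$ and $\mu_N^0$, for all $E$ and all real $\theta$. The last assertion says that for $ab>1$ the stationary state is comparable to a mixture of product measures with a single shock.

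The assumption $a,b>0$ cannot be removed. If $a=0$ and $c<0$, the empty configuration has $w\asymp(1+c)^N$ and $\tau=1$, while the two normalizations are comparable by Section \ref{sec:proofs}. The results of the next section do not need this assumption.

\section{R\'enyi entropies and fluctuations}\label{sec:res}

\subsection{Low density, high density and coexistence}

\begin{theorem}\label{th:LD}
Assume $\max(a,b)>1$ and let $\rho=1/(1+\max(a,b))$. For every $\theta>0$,
\[
H_\theta(\mu_N)=N\mathsf s_\theta(\rho)+\one\{a=b\}\log N+O(1).
\]
Under $\mu_N$, the variable $(Y_N-N\mathsf s_1(\rho))/\sqrt N$ converges in law to a centered Gaussian variable of variance $\rho(1-\rho)\log^2\frac{1-\rho}{\rho}$.
\end{theorem}

\subsection{A Brownian exponent}

Let $W,W'$ be independent standard Brownian motions started at $0$.

\begin{proposition}\label{prop:zeta}
For every $\theta>0$ there is $\zeta(\theta)$ such that
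\begin{equation}\label{eq:zeta}
\EE\Big[\PP\big(W'_s\le1+W_s\text{ for all }s\le t\ \big|\ W\big)^\theta\Big]\asymp t^{-\zeta(\theta)},\qquad t\ge1 .
\end{equation}
We have $\zeta(1)=1/2$ and $\zeta(2)=3/4$. There are constants $\kappa\ge\frac1{2\pi}$ and $\sigma^2\ge\frac1{2\pi}$ such that, as $u\to0$,
\begin{equation}\label{eq:exp}
\zeta(1+u)=\tfrac12+(\tfrac12-\kappa)u-\tfrac12\sigma^2u^2+o(u^2).
\end{equation}
\end{proposition}

The proof is in Appendices \ref{app:zeta} and \ref{app:lik}. For integer $\theta$, $\zeta(\theta)$ is the exponent of the capture problem with $\theta$ pursuers \cite{BG}. The almost sure decay of the conditional probability in \eqref{eq:zeta} was studied by Mallein and Mi\l o\'s \cite{MM}. We define
\[
\kappa_\theta=\frac{\theta/2-\zeta(\theta)}{\theta-1}\quad(\theta\ne1),\qquad\kappa_1=\kappa .
\]
The numerator is convex by H\"older's inequality and non-positive on $(0,1)$ by Jensen's inequality. It vanishes at $1$ with slope $\kappa>0$. Hence $\kappa_\theta>0$ for all $\theta>0$. Note that $\kappa_2=1/4$.

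\subsection{Maximal current}

Assume $a,b\le1$ and let $\mathfrak n=\one\{a<1\}+\one\{b<1\}$. If $\mathfrak n=0$, then $\mu_N$ is uniform by \eqref{eq:rec}.

\begin{theorem}\label{th:MC}
If $a,b\le1$, then for every $\theta>0$,
\[
H_\theta(\mu_N)=N\log2-\mathfrak n\,\kappa_\theta\log N+O(1).
\]
\end{theorem}

\begin{theorem}\label{th:CLT}
If $a,b\le1$ and $\mathfrak n\ge1$, then under $\mu_N$
\[
\frac{Y_N-N\log2+\mathfrak n\,\kappa\log N}{\sqrt{\mathfrak n\,\sigma^2\log N}}
\]
converges in law to a standard Gaussian variable, and its variance tends to $1$.
\end{theorem}

Since $H_\theta$ is non-increasing in $\theta$, the function $\kappa_\theta$ is non-decreasing. In particular $\frac1{2\pi}\le\kappa\le\frac14$. The proofs show where the logarithms come from. Next to a reservoir whose parameter is smaller than one, each dyadic scale contributes a term of order one to $Y_N$, and distinct scales are almost independent.

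\section{Proofs}\label{sec:proofs}

We take $N$ large, and we often use that for $x_j\ge0$,
\begin{equation}\label{eq:sum}
\Big(\sum_{j\ge1}x_j\Big)^\theta\le\big(2\sup_jj^2x_j\big)^\theta\le C\sum_{j\ge1}j^{2\theta}x_j^\theta .
\end{equation}

\subsection{Proof of Theorem \ref{th:comp}.}

Fix $\eta$ and let $\PP_\eta(\xi)=a^{-m}b^{X_N-m}/\tau(\eta)$. The following lemma, proved in Section \ref{sec:lt}, says that whatever $\eta$ is, $X$ spends little time near its minimum.

\begin{lemma}\label{lem:lt}
If $a,b>0$, then $\sum_{k=0}^N\PP_\eta(X_k-m\le x)\le C(1+x)^6$ for all $N$, $\eta$ and $x\ge0$.
\end{lemma}

Thus $\EE_\eta\sum_ks^{X_k-m}$ is bounded for each $s\in(0,1)$. Taking $s=r$, Jensen's inequality gives $\tau_A\ge\ve\tau$. If $ab>1$, taking $s=1/(ab)$ and using \eqref{eq:Pi} gives $\Pi\asymp\tau$. Hence $w\asymp\tau$ by \eqref{eq:bounds}, and the theorem follows by normalizing. Small values of $N$ cause no difficulty, because all the measures have full support. \qed

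\subsection{Proof of Theorem \ref{th:LD}.}

By symmetry we assume $a\ge b$, so that $a>1$. Let $\lambda_\theta(z)=(1+z)^\theta+(1+1/z)^\theta$. This is an even, strictly convex function of $\log z$, and $\sum_\eta\pi_z^\theta=\lambda_\theta(z)^N$. We claim that for all $\theta>0$,
\begin{equation}\label{eq:LDsum}
\sum_\eta w(\eta)^\theta\asymp N^{\one\{a=b\}}\lambda_\theta(a)^N .
\end{equation}
This gives the formula for $H_\theta$ when $\theta\ne1$.

Let $a>b$. If $ab\le1$, then $w\le C\pi_a$. If $ab>1$, then $1/a<b<a$, so $\sum_\eta\Pi_k^\theta\le\lambda_\theta(a)^Ne^{-\ve(N-k)}$ and we use \eqref{eq:sum}. This proves the upper bound. For the lower bound, sample $\eta$ proportionally to $\pi_a^\theta$, and independently sample $\xi$ from the Bernoulli measure of density $a/(1+a)$. Then
\[
\frac{\tau_A(\eta)}{\pi_a(\eta)}=\EE\Big[(ab)^{X_N-m}e^{-A\sum_kr^{X_k-m}}\ \Big|\ \eta\Big].
\]
The density of $\eta$ is $1/(1+a^\theta)<1/2$, so $X$ is a random walk with negative drift. Reading it backwards, we see that for large $K$ the event $\{m=X_N,\ \sum_kr^{X_k-m}\le K\}$ has probability at least $\ve$. Its conditional probability given $\eta$ takes values in $[0,1]$, so its moment of order $\theta$ is also bounded below. This proves \eqref{eq:LDsum} for $a>b$.

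Let $a=b$, so that $w\asymp\Pi$. Let $\nu_{k,\theta}$ be the product probability measure proportional to $\Pi_k^\theta$. For fixed $0<s<\theta$, the strict H\"older inequality at each site gives $\nu_{k,\theta}[(\Pi_j/\Pi_k)^s]\le e^{-\ve|j-k|}$. By \eqref{eq:sum},
\begin{equation}\label{eq:loc}
\nu_{k,\theta}\big[(\Pi/\Pi_k)^s\big]\le C .
\end{equation}
Since $\Pi/\Pi_k\ge1$, each of the $N+1$ expectations in
\[
\sum_\eta\Pi^\theta=\lambda_\theta(a)^N\sum_{k=0}^N\nu_{k,\theta}\big[(\Pi/\Pi_k)^{\theta-1}\big]
\]
is of order one. This proves \eqref{eq:LDsum}.

We turn to $H_1$ and to the limit law. Let $\mc B^n_\rho$ be the Bernoulli measure of density $\rho$ on $n$ sites. Suppose first that $a>b$. Then $\sum_{\Omega_l}|w'|\le C\lambda_1(a)^le^{-\ve l}$. Indeed, if $aqb\le1$ we apply \eqref{eq:bounds} and \eqref{eq:taupi} to $w'$ with some admissible $z\in(1/a,a)$. Otherwise both $aq$ and $1/b$ lie in $(1/a,a)$, and we apply \eqref{eq:bounds} alone. Hence \eqref{eq:rec} with $n=0$ gives a signed decomposition
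\begin{equation}\label{eq:dec}
\mu_N=\sum_{l=0}^N\sum_{\omega\in\Omega_l}p(\omega)\;\mc B^{N-l}_\rho\otimes\delta_\omega,\qquad\sum_{\omega\in\Omega_l}|p(\omega)|\le Ce^{-\ve l},
\end{equation}
whose coefficients add up to $1$. Under each of these product measures, $-\log\mc B_\rho^N(\eta)$ differs by $O(l)$ from a sum of $N$ i.i.d.\ variables with mean $\mathsf s_1(\rho)$ and with the variance given in the theorem. Taking expectations and characteristic functions in \eqref{eq:dec}, we obtain both assertions with $-\log\mc B^N_\rho(\eta)$ in place of $Y_N$.

It remains to bound $R=\log(\mu_N/\mc B_\rho^N)$ in $L^1(\mu_N)$. We have $\mu_N[e^{-R}]=1$, and $R\le C$ if $ab\le1$. If $ab>1$, then $\mu_N\le C\sum_le^{-\ve l}\nu_{N-l,1}$ and $\nu_{N-l,1}\le C^l\mc B^N_\rho$. By convexity, $\mu_N[e^{sR}]\le C\sum_le^{-\ve l}C^{sl}$, which is bounded for small $s>0$.

Suppose now that $a=b$. Then $\sum_{\Omega_n}|w'|\le C\lambda_1(a)^n$ by \eqref{eq:bounds}, and the parameters of $w'$ are in the high density phase. We insert the mirror image of \eqref{eq:dec} for $w'$ into \eqref{eq:rec} with $n=0$, and obtain
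\[
\mu_N=\sum_{k+l\le N}\ \sum_{\omega\in\Omega_l}p_k(\omega)\;\mc B^k_\rho\otimes\delta_\omega\otimes\mc B^{N-k-l}_{1-\rho},\qquad
\sum_{\omega\in\Omega_l}|p_k(\omega)|\le\frac CNe^{-\ve l}.
\]
Each of these product measures is obtained from $\nu_{k,1}$ by overwriting $l$ sites, which changes $\log\Pi$ by $O(l)$. Moreover,
\[
Y_N=\log N-\log\nu_{k,1}(\eta)-\log(\Pi/\Pi_k)+O(1).
\]
By \eqref{eq:loc}, under each product measure $Y_N-\log N$ differs by $O(1+l)$ in $L^1$ from the same sum of i.i.d.\ variables as before. We conclude in the same way. \qed

\subsection{Proof of Theorem \ref{th:MC} for $\theta\ne1$.}

By symmetry we assume $a<1$. Let $\eta,\xi$ be independent sequences of fair bits. The next lemma is proved in Appendix \ref{app:zeta}.

\begin{lemma}\label{lem:rw}
Let $u_n(x;\eta)=\PP(x+X_k\ge0\text{ for all }k\le n\mid\eta)$. For $x\ge0$ and $n\ge1$,
\[
\EE[u_n(x;\eta)^\theta]\le C(1+x)^{2\zeta(\theta)}n^{-\zeta(\theta)} .
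\]
Moreover, there is $K$ such that for large $n$ the event
\[
\mc E_n=\{X_k\ge k^{1/5}\text{ for all }k\le n,\ \ \sqrt n\le X_n\le K\sqrt n\}
\]
satisfies $\EE[\PP(\mc E_n\mid\eta)^\theta]\ge\ve n^{-\zeta(\theta)}$.
\end{lemma}

Put $u_n^a=\sum_{x\ge0}a^xu_n(x;\cdot)$. By \eqref{eq:sum}, $\EE[(u^a_n)^\theta]\le Cn^{-\zeta(\theta)}$. We claim that for all $\theta>0$,
\begin{equation}\label{eq:MCsum}
\sum_\eta w(\eta)^\theta\asymp2^{N(1+\theta)}\times
\begin{cases}N^{-\zeta(\theta)},&b=1,\\ N^{-\theta/2-2\zeta(\theta)},&b<1.\end{cases}
\end{equation}
Since $\zeta(1)=1/2$, the theorem follows for $\theta\ne1$. If $b=1$, we have $\tau=(1-a)2^Nu^a_N$ and $\tau_A\ge\ve2^N\PP(\mc E_N\mid\eta)$, which gives \eqref{eq:MCsum}.

Let $b<1$ and $n=\lfloor N/3\rfloor$. Then $\tau/(1-ab)$ is the sum of $a^{G_0}b^{G_N}$ over the pairs $(G_0,\xi)$ such that $G=G_0+X\ge0$. We keep this constraint only on $[0,n]$ and $[N-n,N]$. The values $G_0$, $G_N$ and the $2n$ outer letters of $\xi$ determine the sum of its middle letters. Hence
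\[
\tau(\eta)\le C\,2^NN^{-1/2}\,u^a_n(\eta)\,u^b_n(\eta^*).
\]
The last two factors are independent, and the upper bound follows.

For the lower bound, we restrict to those $\eta$ for which the partial sums of $\eta_i-\frac12$ over the middle interval stay in $[-\sqrt n/4,\sqrt n/4]$. This has probability at least $\ve$. We require that both $(\eta,\xi)$ and $(\eta^*,\xi^*)$ belong to $\mc E_n$. The condition $X_N=0$ then prescribes the endpoint, of size $O(\sqrt n)$, of the walk with steps $\xi_i-\frac12$ on the middle interval. By the local limit theorem and the invariance principle for bridges, with probability at least $\ve N^{-1/2}$ this walk reaches that endpoint and stays within $\sqrt n/4$ of the straight line. In that case $X\ge\sqrt n/4$ on the middle interval, $m=0$, and $\sum_kr^{X_k}\le C$. Therefore
\[
\tau_A(\eta)\ge\ve\,2^NN^{-1/2}\,\PP\big((\eta,\xi)\in\mc E_n\mid\eta\big)\,\PP\big((\eta^*,\xi^*)\in\mc E_n\mid\eta\big).
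\]
The three parts of $\eta$ are independent, so \eqref{eq:MCsum} follows. \qed

\subsection{Proof of Theorem \ref{th:CLT} and of Theorem \ref{th:MC} for $\theta=1$.}

For $a<1$, let $Q^a_n$ be the law on triples $(G_0,\eta,\xi)$, with $\eta,\xi\in\Omega_n$, given by
\[
Q_n^a(G_0,\eta,\xi)=(1-a)^2a^{G_0}4^{-n}(G_n+1)\one\{G\ge0\},\qquad G=G_0+X .
\]
We write $Q_n^a(\eta)$ for its marginal. The next statement is proved in Appendix \ref{app:lik}.

\begin{proposition}\label{prop:lik}
Let $n=2^T-1$. A triple of law $Q^a_n$ can be realized as a function of independent variables $\omega_0,\dots,\omega_{T-1}$ in such a way that the following holds for $\ell=\log(2^nQ^a_n(\eta))$.
\begin{enumerate}
\item[(i)] We have $\EE\ell=\kappa\log n+O(1)$ and $\|\ell-\EE\ell\|_4\le C\sqrt T$. The variable $(\ell-\EE\ell)/\sqrt{\log n}$ converges in law to a centered Gaussian variable of variance $\sigma^2$.
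\item[(ii)] Replacing $\omega_i$ by an independent copy changes $\ell$ by $O(1)$ and $G_n$ by $O(2^{i/2})$ in $L^2$. If $i\ge1$, it does not change $G_0$ or the first $2^i-1$ steps.
\end{enumerate}
\end{proposition}

Assume first that $a,b<1$, and take the largest $T$ with $n=2^T-1\le N/3$. The terms of \eqref{eq:w}, divided by $Z_N$, define a law $\mathbb M$ on triples $(G_0,\eta,\xi)$ with marginal $\mu_N$. We call $(G_0,\eta_{\le n},\xi_{\le n})$ and $(G_N,\eta^*_{\le n},\xi^*_{\le n})$ the outer data. We compare their law with $Q=Q^a_n\otimes Q^b_n$, realized by two independent applications of Proposition \ref{prop:lik}. Let $L$ be the sum of the two variables $\ell$.

\smallskip
\emph{Step 1: the density.} The walk $X$, killed when it becomes negative, has the kernel
\[
p_k(x,y)=\frac2\pi\int_0^\pi\sin((x+1)u)\sin((y+1)u)\cos^{2k}(u/2)\,du .
\]
We have $|\sin(xu)/x|\le u$ and $|\partial_x(\sin(xu)/x)|\le u^2$. Hence
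\begin{equation}\label{eq:ker}
p_k(x,y)\le C(x+1)(y+1)k^{-3/2},\qquad Q^a_n(G_k=x)\le C(x+1)^2k^{-3/2},
\end{equation}
and the function
\[
\Psi(x,y)=\frac{N^{3/2}\,p_{N-2n}(x,y)}{(x+1)(y+1)}
\]
is bounded and Lipschitz with constant $CN^{-1/2}$.

Let $F$ be the product of $v(G_N)$ and of the $2n$ outer matrix entries in \eqref{eq:w}. Define $\Psi'$ like $\Psi$, with $((M_0+M_1)/4)^{N-2n}$ in place of $p_{N-2n}$. By \eqref{eq:MCsum}, $Z_N\asymp4^NN^{-3/2}$. So the density of the outer data with respect to $Q$ is
\[
g=C_N\,F\,\Psi'(G_n,G_{N-n}),\qquad C_N\asymp1 .
\]
Let $\tilde g=C_NF\,\Psi(G_n,G_{N-n})$. Each non-zero entry $M_{\eta_k}(G_{k-1},G_k)$ lies between $1-Cr^{G_k}$ and $1$. Therefore $0\le g\le\tilde g\le C$ and, by \eqref{eq:ker},
\begin{equation}\label{eq:gg}
Q|\tilde g-g|\le CN^{3/2}\sum_{k=n}^{N-n}\sum_{x,y,z\ge0}a^xp_k(x,z)\,r^z\,p_{N-k}(z,y)\,b^y\le CN^{-1/2}.
\end{equation}

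\smallskip
\emph{Step 2: reduction to $L$.} Consider the product of $Q$ and of the uniform law on the middle letters of $\eta$. Its $\eta$-marginal is $\nu=2^{-N}e^L$. With respect to this product, the law under $\mathbb M$ of the outer data and of the middle letters of $\eta$ has density at most
\[
\frac{CN}{(G_n+1)(G_{N-n}+1)},
\]
again because the sum of the middle letters of $\xi$ is prescribed. This is bounded in $L^2(Q)$ by \eqref{eq:ker}. By Jensen's inequality $\mu_N[\mu_N/\nu]\le C$, and also $\mu_N[\nu/\mu_N]=1$. Hence
\begin{equation}\label{eq:red}
Y_N=N\log2-L+R,\qquad \mu_N[e^{|R|}]\le C .
\end{equation}

\smallskip
\emph{Step 3: removal of the density.} Let $f^{(i)}$ denote $f$ after resampling $\omega_i$ in one of the two families. By \eqref{eq:ker}, the product of the factors of $F$ which correspond to the steps $k\ge2^i$ of that family differs from $1$ by $O(2^{-i/2})$ in $L^1(Q)$. With Proposition \ref{prop:lik}(ii) and the Lipschitz bound on $\Psi$, this gives
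\[
\|\tilde g-\tilde g^{(i)}\|_2\le C\big(2^{-i/4}+2^{(i-T)/2}\big).
\]
These bounds have a bounded sum over $i<T$. The martingale differences of a function $f$ of independent variables are conditional expectations of the $f-f^{(i)}$. Thus, as in the Efron-Stein inequality,
\[
|\mathrm{Cov}_Q(\tilde g,f)|\le\sum_i\|\tilde g-\tilde g^{(i)}\|_2\,\|f-f^{(i)}\|_2\le C\max_i\|f-f^{(i)}\|_2 ,
\]
where $i$ runs over both families. We apply this to $\bar L=L-Q[L]$ and to $\exp(\mathrm it\bar L/\sqrt T)$. Together with \eqref{eq:gg}, it yields
\[
Q[g\bar L]=O(1),\qquad Q\big[ge^{\mathrm it\bar L/\sqrt T}\big]-Q\big[e^{\mathrm it\bar L/\sqrt T}\big]\to0 .
\]
By \eqref{eq:red} and Proposition \ref{prop:lik}(i), we obtain the formula for $H_1$ and the convergence in law. The variance converges because $Q[g\bar L^4]\le CT^2$.

\smallskip
\emph{Step 4: the case $a<b=1$.} We keep only the left outer data, and we use $Z_N\asymp4^NN^{-1/2}$. Now $F$ is the product of the first $n$ matrix entries, and
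\[
\Psi(x)=\frac{N^{1/2}}{x+1}\sum_yp_{N-n}(x,y)=\frac{N^{1/2}}{x+1}\,\PP(-x\le X_{N-n}\le x+1)
\]
by the reflection principle. The probabilities $\PP(X_k=j)$ are $O(k^{-1/2})$, and their increments in $j$ are $O(k^{-1})$. So $\Psi$ is again bounded and Lipschitz with constant $CN^{-1/2}$. The sum defining $\Psi'$ carries the extra factor $v(y)/v(\infty)=1+O(r^y)$. Thus $g\le C$, and \eqref{eq:gg} becomes
\[
Q|\tilde g-g|\le CN^{1/2}\sum_{k=n}^NN^{-3/2}(N-k+1)^{-1/2}\le CN^{-1/2}.
\]
The density in Step 2 is at most $CN^{1/2}/(G_n+1)$, and Step 3 is unchanged. The case $b<a=1$ follows by symmetry. \qed

\section{A local time estimate}\label{sec:lt}

We prove Lemma \ref{lem:lt}. The idea is that if $X_k$ is close to the minimum, then shuffling $\xi$ around $k$ has a fair chance of moving the minimum next to $k$. For a given $\xi$, the minimum is next to only a few values of $k$.

Write $\PP=\PP_\eta$, $G_k=X_k-m$ and $\phi(x)=\sum_k\PP(G_k\le x)$. Let $x$ be a large integer, $L=x^3$ and $L\le k\le N-L$. Set
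\[
J=(k-L,k+L],\quad t=\sum_{i\in J}\xi_i,\quad m_{\rm in}=\min_{|j-k|<L}X_j,\quad m_{\rm out}=\min_{|j-k|\ge L}X_j ,
\]
and $\mc C_k=\{m_{\rm in}<m_{\rm out}\}$. At most $2L$ of the events $\mc C_k$ can occur simultaneously.

Changing one letter of $\xi$ from $0$ to $1$ multiplies its weight by $a$ or by $1/b$. So there is $p>0$ such that, given all the other letters, each letter equals $1$ with probability in $[p,1-p]$. Given the letters outside $J$, the probability that $t\notin[pL,(2-p)L]$ is therefore at most $2e^{-p^2L}\le e^{-2x}$.

Let $\mc F$ be generated by $t$ and by the letters outside $J$, and assume $t\in[pL,(2-p)L]$. Given $\mc F$, the value $m_{\rm out}$ is known. The letters in $J$ have the law $\mc Z^{-1}(ab)^{(m_{\rm out}-m_{\rm in})^+}U$, where $U$ is uniform on the words with $t$ ones and $\mc Z$ is a normalization. Let $\Phi=U(\mc C_k^c)$, so that $\Phi\le\mc Z$.

Apply to a sample of $U$ an independent uniform permutation, written as a product of at most $2L$ transpositions. All the intermediate words have law $U$, and the last one is independent of the first. A transposition changes $m_{\rm in}$ by at most one. Hence
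\begin{equation}\label{eq:iso}
\Phi(1-\Phi)\le2L\,U(m_{\rm in}=m_{\rm out}-1)\le CL\,\mc Z\,\PP(\mc C_k\mid\mc F).
\end{equation}

Under $U$, the number $H$ of ones in $(k-L,k]$ is hypergeometric, and $X_k+H$ is constant. For $j\le t/2+2x^2$ in the support of $H$,
\[
\frac{U(H=j)}{U(H=j+1)}=\frac{j+1}{t-j}\cdot\frac{L-t+j+1}{L-j}\le1+\frac Cx .
\]
So $U(H=j)\le CU(H=j+x+1)$ for $j\le t/2+x^2$. By Hoeffding's inequality, $U(H>t/2+x^2)\le e^{-2x}$. Consequently
\[
s:=U(X_k\le m_{\rm out}+x)\le CU(X_k<m_{\rm out})+e^{-2x}\le C(1-\Phi)+e^{-2x}.
\]
Since $\min(\Phi,s)\le2\Phi\max(1-\Phi,s)$, we deduce from \eqref{eq:iso} that
\[
\PP(G_k\le x,\ \mc C_k^c\mid\mc F)\le\mc Z^{-1}\min(\Phi,s)\le CL\,\PP(\mc C_k\mid\mc F)+2e^{-2x}.
\]

Let $\mc O$ be the event that some word which agrees with $\xi$ outside $J$ has $G_k\le x$. It depends only on the letters outside $J$. One letter changes $G_k$ by at most one, so $\{G_k\le x\}\subset\mc O\subset\{G_k\le3x^3\}$. Integrating our estimates over $\mc O$ gives
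\[
\PP(G_k\le x)\le CL\,\PP(\mc C_k)+3e^{-2x}\,\PP(G_k\le3x^3).
\]
We sum over $k$, and bound by $1$ the terms with $k<L$ or $k>N-L$. This yields
\[
\phi(x)\le Cx^6+3e^{-2x}\phi(3x^3).
\]
The number $K=\sup_{x\ge x_0}\phi(x)/x^6$ is finite because $\phi\le N+1$. For a large $x_0$ which depends only on $a$ and $b$, the last inequality gives $K\le C+K/2$. The lemma follows. \qed

\appendix

\section{Proof of Proposition \ref{prop:w}}\label{app:w}

\subsection{Continuation and recursion}

The path $G_k=j+X_k-m$ contributes $a^{-m}b^{X_N-m}(ab)^j\phi(q^j)$ to the sum in \eqref{eq:w}, where $\phi(t)=\sum_i\phi_it^i$ does not depend on $a$. Its radius of convergence exceeds $1$, because
\[
v(j+y)=v(\infty)\,\frac{(q^{y+1}t;q)_\infty}{(cdq^yt;q)_\infty}\qquad\text{at }t=q^j .
\]
The sum over $j$ of $(ab)^j\phi(q^j)$ is $\sum_i\phi_i/(1-abq^i)$, whose poles are cancelled by $(ab;q)_\infty$. So $w(\eta)$ is entire in $a$. The rates \eqref{eq:rates} are rational in $a$, so the stationarity equations extend to all $a\ge0$. Thus on each $\Omega_N$ the weight $w$ is a real multiple of $\mu_N$.

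For $s\in\{0,1\}$ a direct computation gives
\[
\sum_xa^xM_s(x,y)=\pi_a(s)\,a^y-f_s\,(aq)^y .
\]
Since $(ab;q)_\infty=(1-ab)(aqb;q)_\infty$, we get
\[
w(s\eta)=\pi_a(s)w(\eta)+(ab-1)f_sw'(\eta),
\]
first for $ab<1$ and then for all $a>0$. Iteration gives \eqref{eq:rec}. The same shift $a\to aq$ underlies the finite dimensional representations of \cite{MS}.

\subsection{The case $ab\le1$}

The non-zero entries $M_{\eta_k}(G_{k-1},G_k)$ lie in $[\exp(-Ar^{G_k}),1]$ for some $A$, and $v\asymp1$. If $ab<1$, the upper bound in \eqref{eq:bounds} follows by summing over $j$, and the lower bound by keeping only $j=0$. If $ab=1$, then $\tau=\pi_a$ and $w=w(\emptyset)\pi_a$. By the $q$-binomial theorem, $w(\emptyset)=(abcd;q)_\infty>0$.

\subsection{The case $ab>1$}

We argue by induction on the least $i$ such that $abq^i\le1$. So we may assume that \eqref{eq:bounds} holds for $w'$, with constants $A'$ and $N_0'$. A prime on $\tau$ or $\Pi$ also means that $a$ is replaced by $aq$.

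We first fix the sign of $w$. For the full word $1^n$ we have $\tau'_{A'}(1^n)=(1+b)^n\,\EE\exp(-A'\sum_kr^{X_k})$, where $X$ has i.i.d.\ Bernoulli steps of mean $b/(1+b)$. So $w'(1^n)\ge\ve(1+b)^n$ for $n\ge N_0'$. By \eqref{eq:rec} with $n=N_0'$,
\[
w(1^N)\ge\ve(1+b)^N-C(1+1/a)^N .
\]
Since $b>1/a$, there is $N_0\ge N_0'$ such that this is positive for $N\ge N_0$. For these $N$, the weight $w$ is a positive multiple of $\mu_N$. From now on we use \eqref{eq:rec} with $n=N_0$. All its terms are non-negative, and the first one is comparable to $\pi_a(\eta)=\Pi_N$.

\emph{Upper bound.} If $aqb\le1$, then $w'\le C\pi_{1/b}$, and so $w\le C\,\Pi$. Otherwise $w'\le C\,\Pi'$, and $aq=a^s(1/b)^{1-s}$ for some $s\in(0,1)$. Both $\log\pi_z(0)$ and $\log\pi_z(1)$ are strictly convex in $\log z$. Hence for $k\le j$,
\[
\pi_a(\eta_{\le k})\,\pi_{aq}(\eta_{k+1},\dots,\eta_j)\,\pi_{1/b}(\eta_{>j})\le e^{-\ve(j-k)}\,\Pi_j^s\,\Pi_k^{1-s}\le e^{-\ve(j-k)}(\Pi_j+\Pi_k).
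\]
Summing over $k\le j$ gives $w\le C\,\Pi$.

\emph{Lower bound.} Let $A=A'/r$. We split the sum defining $\tau_A$ according to the last time $k-1$ at which $X$ equals $m$. If $k>N-N_0$, then $a^{-m}b^{X_N-m}\le(ab)^{N_0}a^{-X_N}$, so these terms add up to at most $C\pi_a(\eta)$. For a given $k\le N-N_0$, we must have $\eta_k=1$, $\xi_k=0$, and $X_j\ge X_k=m+1$ for $j\ge k$. The corresponding terms add up to at most
\[
b\,\one\{\eta_k=1\}\,\pi_a(\eta_{<k})\,\tau'_{A'}(\eta_{>k}).
\]
Comparing with \eqref{eq:rec}, we get $\tau_A\le Cw$. \qed

\section{The exponent $\zeta$}\label{app:zeta}

We prove \eqref{eq:zeta} and Lemma \ref{lem:rw}. The scheme, multiplicativity up to constants followed by strong approximation, is familiar from the study of intersection exponents \cite{L}.

\subsection{Brownian motion}

Let $V=W-W'$ and $\mc S(x,t)=\{x+V_s\ge0\text{ for all }s\le t\}$. For an event $\mc A$, write $[\mc A]=\EE[\PP(\mc A\mid W)^\theta]$. This quantity has the following properties.
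\begin{itemize}
\item It lies between $\PP(\mc A)^{\max(\theta,1)}$ and $\PP(\mc A)^{\min(\theta,1)}$.
\item By \eqref{eq:sum}, $[\bigcup_j\mc A_j]\le C\sum_jj^{2\theta}[\mc A_j]$.
\item It is multiplicative for events which depend on the increments over disjoint time intervals.
\item If $\mc A$ and $\mc B$ are increasing in $V$, then $[\mc A\cap\mc B]\ge[\mc A][\mc B]$. This is the FKG inequality \cite{Ba}, applied to $W'$ and then to $W$.
\end{itemize}
Let $z(t)=[\mc S(1,t)]$, so that $[\mc S(x,t)]=z(t/x^2)$. For $s,t>0$,
\begin{equation}\label{eq:super}
z(st)\ge z(s+st)\ge[\mc S(1,s)\cap\{V_s\ge\sqrt s\}]\,z(t)\ge\ve z(s)z(t).
\end{equation}
In particular $z(t)\le Cz(2t)$, and so $z(t/y)\le Cy^Cz(t)$ for $y\ge1$.

Suppose $V_s\ge y\sqrt s$ with $y\ge1$. Then for some $i\ge0$ the increment of $V$ over $[s2^{-i-1},s2^{-i}]$ exceeds $\ve y\sqrt s\,2^{-i/4}$. Therefore
\begin{equation}\label{eq:tail}
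\begin{split}
[\mc S(1,s)\cap\{V_s\ge y\sqrt s\}]&\le C\sum_{i\ge0}(i+1)^{2\theta}z(s2^{-i-1})\,e^{-\ve y^22^{i/2}}\\
&\le Ce^{-\ve y^2}z(s).
\end{split}
\end{equation}
For $s,t\ge1$ we split according to the interval $[(j-1)\sqrt s,j\sqrt s]$ which contains $1+V_s$. This gives
\[
z(st)\le Cz(s+st)\le C\sum_{j\ge1}j^{2\theta}e^{-\ve j^2}z(s)\,z(t/j^2)\le Cz(s)z(t).
\]
With \eqref{eq:super}, this shows that $u\mapsto\log z(e^u)$ is additive on $[0,\infty)$ up to a bounded error. It is therefore within a bounded distance of a linear function, which is \eqref{eq:zeta}. All the constants are uniform for $\theta\in[1/2,3/2]$.

The reflection principle gives $\zeta(1)=1/2$. For $\theta=2$, $z(t)$ is the probability that a planar Brownian motion stays in a wedge of angle $2\pi/3$ up to time $t$. The exponent of a wedge of angle $\vartheta$ is $\pi/(2\vartheta)$ \cite{Sp}, so $\zeta(2)=3/4$.

\subsection{Proof of Lemma \ref{lem:rw}}

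Let $S$ and $S'$ be the linearly interpolated walks with steps $2\eta_i-1$ and $2\xi_i-1$, so that $2X=S-S'$. Let $t_i=2^i-1$ and $I_i=[t_i,t_{i+1}]$. Independently on each $I_i$, we couple the increments of $S$ with those of $W$ by the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}. We do the same, independently, for $S'$ and $W'$. The sum $\Delta_i$ of the two maximal errors on $I_i$ satisfies
\begin{equation}\label{eq:kmt}
\PP(\Delta_i>C(i+1)+y)\le Ce^{-\ve y}.
\end{equation}
In the definition of $[\,\cdot\,]$ we now condition on $(S,W)$. Multiplicativity still holds at the times $t_i$. We write $\zeta=\zeta(\theta)$. For $M\ge1$, the events
\[
\mc B_i=\{\Delta_i>M2^{i/5}\},\qquad\mc B_i'=\{|W_{t_{i+1}}-W_{t_i}|>M2^{3i/5}\}
\]
have probability at most $C\exp(-\ve M2^{i/5})$.

Let $h$ be the continuous function with $h(0)=0$ and slope $2^{-3i/4}$ on $I_i$. Then $h(t)\asymp t^{1/4}$ for $t\ge1$, and $\int h'^2<\infty$. On the event $\mc G$ that no $\mc B'_i$ occurs, $|\int h'dW|\le CM$. By the Cameron-Martin formula, for every functional $\phi\ge0$,
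\begin{equation}\label{eq:CM}
\EE[\phi(W+h);\mc G]\le C_M\,\EE[\phi(W)].
\end{equation}
The same holds for the increments over any range of consecutive intervals $I_i$.

\emph{Upper bound.} Take $M=1$. By monotonicity we may assume $n=t_T$. Let $j\in\{0,\dots,T\}$ be the least index such that no $\mc B_i\cup\mc B_i'$ with $j\le i<T$ occurs. If $j\ge1$, then $\mc B_{j-1}\cup\mc B'_{j-1}$ occurs. Suppose that $x+X\ge0$ on $[0,n]$. Since $|X_{t_j}|\le t_j$, and the coupling error on $[t_j,t]$ is at most $C+h(t)$, we have
\[
2x+C2^j+(V+h)_t-(V+h)_{t_j}\ge0\qquad\text{for }t\in[t_j,n].
\]
By \eqref{eq:CM} and \eqref{eq:zeta},
\[
\EE[u_n(x;\eta)^\theta]\le C\sum_{j\ge0}(j+1)^{2\theta}e^{-\ve2^{j/5}}\big((1+x)2^j\big)^{2\zeta}n^{-\zeta},
\]
which is the required bound.

\emph{Lower bound.} If $\mc B$ depends only on $I_0,\dots,I_i$, then
\[
[\mc B\cap\mc S(1,n)]\le C\,2^{\zeta i}\,\PP(\mc B)^\ve\,n^{-\zeta}.
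\]
This is clear if $t_{i+1}\ge n/2$. Otherwise we split according to the interval $[(j-1)2^{i/2},j2^{i/2}]$ which contains $1+V_{t_{i+1}}$. We then use the Cauchy-Schwarz inequality before time $t_{i+1}$ and \eqref{eq:zeta} after it. Consequently
\begin{equation}\label{eq:bad}
\lim_{M\to\infty}\ \sup_n\ n^\zeta\Big[\mc S(1,n)\cap\bigcup_i(\mc B_i\cup\mc B_i')\Big]=0 .
\end{equation}

Let $\mc A=\mc S(1,n)\cap\{3\sqrt n\le V_n\le K\sqrt n\}$. By the FKG inequality, \eqref{eq:tail} and \eqref{eq:bad}, we have $[\mc A\cap\mc G]\ge\ve n^{-\zeta}$ for suitable $K$ and $M$. Let $\mc A'$ be the event $\mc A$ with $V-h$ in place of $V$. By \eqref{eq:CM}, $[\mc A']\ge\ve n^{-\zeta}$. Since $\mc A'\subset\mc S(1,n)$, we may use \eqref{eq:bad} again, with a larger $M$, to remove all the $\mc B_i$ from $\mc A'$.

On the remaining event, $X_k\ge k^{1/5}-C$ for $k\le n$, and $\frac54\sqrt n\le X_n\le K\sqrt n$ if $n$ is large. We finally insert at the beginning a fixed large number of steps with $(\eta_i,\xi_i)=(1,0)$. This costs a constant factor and yields the event of the lemma. \qed

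\section{Proof of Proposition \ref{prop:lik} and of \eqref{eq:exp}}\label{app:lik}

We keep the notation and the coupling of Appendix \ref{app:zeta}. Let $\|Z\|=\inf\{s:\EE e^{|Z|/s}\le2\}$. This norm dominates each $L^p$ norm up to a constant. The following observation lets us compare two likelihoods by computing first moments only.

\begin{lemma}\label{lem:dom}
Let $Z$ have density $\varphi$ with respect to a probability measure $P$. Let $F_j\ge0$ satisfy $\int F_j\,dP\le C_0j^2$ for $j\ge1$. Let $J$ be a random positive integer, possibly dependent on $Z$, with $\EE J\le C_0$. Then $\|(\log F_J(Z)-\log\varphi(Z))^+\|$ is bounded in terms of $C_0$.
\end{lemma}

\begin{proof}
Let $F=\sum_jj^{-4}F_j$. Then $F_J\le J^4F$ and $\EE[F(Z)/\varphi(Z)]\le2C_0$.
\end{proof}

\subsection{Almost additivity}

For $x>0$ and a function $f$ on $[0,n]$, let
\[
\Lambda^x_n(f)=\EE\big[x+f_n-W'_n\,;\ x+f_t-W'_t\ge0\text{ for all }t\le n\big].
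\]
This is non-decreasing in $x+f$, and $\EE\Lambda^x_n(W)=x$. We use Pitman's theorem in the following form (\cite{P}, \cite[Chapter VI, \S3]{RY}). If $U$ is uniform on $[0,1]$ and independent of $V$, then the law of $V_t+2\sup_{s\le t}(-V_s-xU)^+$ on $[0,n]$ has density $x^{-1}(x+V_n)\one_{\mc S(x,n)}$ with respect to the law of $V$. Since $W+W'$ is independent of $V$, the process $W_t+\sup_{s\le t}(-V_s-xU)^+$ has density $\Lambda_n^x/x$ with respect to Wiener measure.

Let $U_0,U_1,\dots$ be independent uniform variables. For $i<j$ set
\begin{align*}
\hat W^{i}_t&=W_{t_i+t}-W_{t_i}+\sup_{s\le t}\big(V_{t_i}-V_{t_i+s}-2^{i/2}U_i\big)^+,\\
\ell(i,j)&=\log\big(2^{-i/2}\Lambda^{2^{i/2}}_{t_j-t_i}(\hat W^i)\big).
\end{align*}
Let $\omega_i$ consist of $U_i$ and of the increments of $W,W',S,S'$ on $I_i$. Then $\ell(i,j)$ is a function of $\omega_i,\dots,\omega_{j-1}$. By scaling, its law depends only on $j-i$. We have $\|\ell(0,1)\|<\infty$, because $\EE e^{-\ell(0,1)}\le1$ and $\Lambda^1_1(f)\le2+|f_1|$. We claim that
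\begin{equation}\label{eq:add}
\|\ell(i,k)-\ell(i,j)-\ell(j,k)\|\le C,\qquad i<j<k .
\end{equation}

By scaling we take $i=0$. Put $s=t_j$, $n=t_k$ and $x=2^{j/2}$. Let $\hat W=\hat W^0$, and let $\check W$ follow $\hat W$ up to time $s$ and the increments of $\hat W^j$ afterwards. The densities of these two processes on $[0,n]$ are
\[
\hat\varphi(f)=\Lambda^1_n(f),\qquad\check\varphi(f)=x^{-1}\Lambda^1_s(f)\,\Lambda^x_{n-s}(f_{s+\cdot}-f_s).
\]
The variable in \eqref{eq:add} is $\log\hat\varphi(\hat W)-\log\check\varphi(\check W)$. The increments of $\hat W$ after time $s$ are given by the formula for $\hat W^j$, with $xU_j$ replaced by $V_s+U_0+\sup_{t\le s}(-V_t-U_0)^+$. Hence $|\hat W-\check W|\le Jx$ for a random positive integer $J$ with $\EE J\le C$. By monotonicity,
\begin{align*}
\hat\varphi(\hat W)&\le\Lambda^1_n\big(\check W+Jx\one_{(s,n]}\big),\\
\check\varphi(\check W)&\le x^{-1}\Lambda^1_s(\hat W)\,\Lambda^{(1+J)x}_{n-s}(\hat W_{s+\cdot}-\hat W_s).
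\end{align*}
For a fixed value of $J$, the Wiener integrals of the two functionals on the right are $1+Jx\,\PP(\mc S(1,s))\le CJ$ and $1+J$. Two applications of Lemma \ref{lem:dom} give \eqref{eq:add}.

\subsection{The limit theorem}

By \eqref{eq:add}, $\EE\ell(0,T)$ is additive in $T$ up to a bounded error. So there is $\kappa$ such that $\EE\ell(0,T)=\kappa T\log2+O(1)$. Moreover $\ell(0,T)-\ell(0,i)-\ell(i+1,T)$ is bounded in norm, with the convention $\ell(i,i)=0$. Hence resampling $\omega_i$ changes $\ell(0,T)$ by $O(1)$ in $L^2$.

Let $\bar\ell=\ell-\EE\ell$ and $\Sigma_T=\|\bar\ell(0,T)\|_2$. Fix an integer $B$ and let $K=\lfloor T/B\rfloor$. We cut $[0,KB]$ into $K$ blocks of length $B$ by successive halving, and apply \eqref{eq:add} at each cut. The errors made at depth $l$ are independent and centered, and there are at most $2^l$ of them. Their sum has $L^4$ norm at most $C2^{l/2}$. Therefore
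\begin{equation}\label{eq:blocks}
\Big\|\bar\ell(0,T)-\sum_{k<K}\bar\ell(kB,(k+1)B)\Big\|_4\le C\sqrt K+C_B ,
\end{equation}
where $C$ does not depend on $B$. For $B=1$ we get $\|\bar\ell(0,T)\|_4\le C\sqrt T$. For general $B$ we get
\[
\limsup_{T\to\infty}\big|\Sigma_T/\sqrt T-\Sigma_B/\sqrt B\big|\le C/\sqrt B .
\]
So $\Sigma_T^2/(T\log2)$ has a limit $\sigma^2$. We apply the classical central limit theorem to the sum in \eqref{eq:blocks}, and then let $B\to\infty$. This shows that $\bar\ell(0,T)/\sqrt{T\log2}$ converges in law to a centered Gaussian variable of variance $\sigma^2$.

\subsection{The constants}

Let $n=t_T$, $\varphi=\Lambda^1_n$ and $\psi(t)=\EE\hat W_t$. By Pitman's theorem and optional stopping,
\[
1+2\psi(t)=\EE[(1+V_t)^2;\mc S(1,t)]=1+2\int_0^t\PP(\mc S(1,s))\,ds .
\]
So $\psi'(t)\sim(\pi t)^{-1/2}$, and $D:=\int_0^n\psi'^2\sim\pi^{-1}\log n$. Note that $\EE\int_0^n\psi'd\hat W=D$. The entropy inequality with test function $\int_0^n\psi'df$ gives $\EE\ell(0,T)\ge D-D/2$. Hence $\kappa\ge1/(2\pi)$.

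Let $P_u$ be the law of $\hat W+u\psi$ on $[0,n]$. The process $\hat W$ is the sum of $(W+W')/2$ and of an independent process. By the Cameron-Martin formula and Jensen's inequality, the variance of $dP_u/dP_0$ under $P_0$ is at most $e^{2u^2D}-1$. The same bound then holds for the relative entropy $H(P_u|P_0)$. The Wiener density of $P_u$, evaluated at $\hat W+u\psi$, is $\varphi(\hat W)\exp(u\int_0^n\psi'd\hat W+u^2D/2)$. It follows that
\[
uD+\tfrac12u^2D-H(P_u|P_0)=\int\log\varphi\;d(P_u-P_0)\le\Sigma_T\big(e^{2u^2D}-1\big)^{1/2}.
\]
Dividing by $u$ and letting $u\downarrow0$ gives $\Sigma_T^2\ge D/2$. Hence $\sigma^2\ge1/(2\pi)$.

We now prove \eqref{eq:exp}. By \eqref{eq:zeta}, \eqref{eq:super} and \eqref{eq:tail}, uniformly for $|u|\le1/2$,
\begin{equation}\label{eq:mgf}
\EE e^{u\ell(0,T)}=\EE\big[\Lambda^1_n(W)^{1+u}\big]\asymp n^{\chi(u)},\qquad\chi(u)=\frac{1+u}2-\zeta(1+u).
\end{equation}
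The halving procedure with $B=1$ writes $\bar\ell(0,T)$ as a sum over levels $l\le l_0$, where $l_0\le\log_2T+2$. Level $l$ is a sum of at most $2^l$ independent centered variables of bounded norm. H\"older's inequality, with weights proportional to $(l_0+1-l)^{-2}$, gives $\log\EE e^{u\bar\ell(0,T)}\le Cu^2T$ for $|u|\le\ve/l_0^2$. So the Laplace transforms also converge in the central limit theorem above.

Fix $s>0$. Let $u\to0$, and choose $T$ so that $u^2\log n\to s^2$. Then \eqref{eq:mgf} gives
\[
\limsup_{u\to0}\big|(\chi(u)-\kappa u)\log n-\sigma^2s^2/2\big|\le C,
\]
with $C$ independent of $s$. Dividing by $s^2$ and letting $s\to\infty$ proves \eqref{eq:exp}. This completes the proof of Proposition \ref{prop:zeta}.

\subsection{Return to the random walk}

Add to $\omega_0$ two independent variables $N_1,N_2$ with $\PP(N_i=k)=(1-a)a^k$, $k\ge0$. Put
\[
R_k=\max_{j\le k}(-X_j-N_1)^+,\qquad G_k=N_1+N_2+X_k+2R_k,\qquad\hat S_k=S_k+2R_k .
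\]
In words, we exchange $\eta_k$ and $\xi_k$ whenever $R$ increases. This is the discrete Pitman transform. Since $N_2+R_k=\min(N_2+R_n,\min_{k\le j\le n}G_j)$, every triple with $G\ge0$ has exactly $G_n+1$ preimages, one for each value of $N_2+R_n$ in $\{0,\dots,G_n\}$. So the transformed triple has law $Q_n^a$. The assertions on $G$ in (ii) are clear from these formulas. Moreover $\ell=\log\Lambda(\hat S)$, where
\[
\Lambda(f)=(1-a)^2\sum_{x\ge0}a^x\,\EE\Big[1+x+\frac{f_n-S'_n}2\,;\ 2x+f_k-S'_k\ge0\text{ for }k=0,\dots,n\Big].
\]
All the assertions on $\ell$ have been proved for $\ell(0,T)$. It therefore suffices to show that $\|\ell-\ell(0,T)\|\le C$.

Let $\varrho_t=(1+t)^{1/5}$ and interpolate $\hat S$ linearly. By \eqref{eq:kmt}, $|\hat S-\hat W|\le J\varrho$ for a random positive integer $J$ with $\EE J\le C$. Hence
\[
\Lambda(\hat S)\le\Lambda(\hat W+J\varrho),\qquad\Lambda^1_n(\hat W)\le\Lambda^1_n(\hat S+J\varrho).
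\]
By Lemma \ref{lem:dom}, it remains to bound $\EE\Lambda(W+j\varrho)$ and $\EE\Lambda^1_n(S+j\varrho)$ by $Cj^2$. At integer times, $W-S'$ and $S-W'$ are both distributed as one centered random walk $\Gamma$ whose steps have Gaussian tails. For $y\ge0$, let $\varsigma$ be the first integer $k$ with $y+\Gamma_k+j\varrho_k<0$. Both bounds follow from
\begin{equation}\label{eq:moving}
\EE[y+\Gamma_n+j\varrho_n\,;\ \varsigma>n]\le C(y+j)^2 .
\end{equation}
The classical estimate $\PP(\min_{i\le k}\Gamma_i\ge-x)\le C(1+x)k^{-1/2}$ gives $\PP(\varsigma>k)\le C(y+j)k^{-3/10}$. So $\EE\varrho_\varsigma\le C(y+j)$. By optional stopping, the left side of \eqref{eq:moving} is at most $y+j\,\EE\varrho_\varsigma+\EE|\Gamma_\varsigma-\Gamma_{\varsigma-1}|$. Finally,
\[
\EE|\Gamma_\varsigma-\Gamma_{\varsigma-1}|\le\EE\varrho_\varsigma+\sum_{k\ge1}\EE\big[|\Gamma_1|\,;\,|\Gamma_1|>\varrho_k\big]\le\EE\varrho_\varsigma+C .
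\]
This proves \eqref{eq:moving} and Proposition \ref{prop:lik}. \qed

\end{document}
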